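\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ass}{{\mathsf{Ass}}}
\newcommand{\Cat}{{\mathsf{Cat}}}
\newcommand{\Nar}{{\mathsf{Nar}}}
\newcommand{\Kirk}{{\mathsf{Kirk}}}

\begin{document}

\title{Rational associahedra and nested intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime positive integers $a<b$, Armstrong, Rhoades, and Williams built a simplicial complex $\Ass(a,b)$, the {\sf rational associahedron}, by firing lasers from rational Dyck paths. They proved that it is shellable and computed its $f$- and $h$-vectors. We give a short proof of these results. When the lasers are projected to the $x$-axis, the faces become families of real intervals in which any two are nested or disjoint, and the first facet containing a given face can be written down from the lengths of the intervals. The argument needs no case analysis, and it shows that every linear extension of containment order on Dyck paths is a shelling.
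\end{abstract}
\maketitle

\section{Motivation}
\label{Motivation}

The dissections of a convex polygon form a simplicial sphere whose facets are counted by a Catalan number. Armstrong, Rhoades, and Williams \cite{ARW} extended this picture to all coprime pairs $a<b$. Their complex $\Ass(a,b)$ has
\begin{equation*}
\Cat(a,b)=\frac{(a+b-1)!}{a!\,b!}
\end{equation*}
facets, one for each rational Dyck path. The main results about it \cite[Theorem 4.9 and Corollary 4.12]{ARW} are the following.
\begin{enumerate}
\item Lexicographic order on paths is a shelling order, and the smallest new face of a facet comes from the valleys of its path.
\item The $f$- and $h$-vectors consist of the rational Kirkman and Narayana numbers.
\end{enumerate}
Shellability for $b\equiv 1 \pmod a$ goes back to Tzanaki \cite{Tzanaki}. Ceballos, Padrol, and Sarmiento \cite{CPS} have shelled a different complex with the same $h$-polynomial.

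The proof of (1) in \cite{ARW} has two halves. One recovers a path from its valley lasers, working through the valleys in turn. The other lifts a portion of a path by one unit, and then follows each laser through five cases according to where it starts and lands. The work closest to ours is that of Rhoades \cite[Section 4]{Rhoades}, who iterated a similar move, with a similar case analysis, to attach a {\sf valley path} to every face. He remarked without proof that this is the smallest path whose facet contains the face, and he used it to show that $\Ass(a,b)$ is flag.

We obtain the valley path in one step, from a formula, and both halves of (1) follow at once. The point is to record a laser by its {\sf shadow} on the $x$-axis, without rounding the right endpoint to an integer. The length of a shadow tells us how many north steps the laser passes under. So a face already knows how many north steps each of its lasers must account for, and we place these steps as far west as possible.

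Two of the ingredients have earlier relatives. Reading nested intervals from a path is a standard device, familiar for instance from the last-in, first-out coding of trees \cite{LGLJ}. The recursion \eqref{eq:mult} below is analogous to the rank function with which Bodnar and Rhoades \cite{BR} recover a path from its rational noncrossing partition.

Section~\ref{Rational Dyck Paths} introduces shadows, and Section~\ref{Rational Associahedra} proves (1) and (2). The only result we quote is the standard description of the homotopy type of a shellable complex.

\section{Rational Dyck Paths}
\label{Rational Dyck Paths}

\subsection{Lattice Paths}
Fix coprime positive integers $a<b$, and put $s:=b/a$. A {\sf Dyck path} is a lattice path from $(0,0)$ to $(b,a)$, made of north steps $N$ and east steps $E$, that never goes below the diagonal $y=x/s$. By coprimality it meets the diagonal only at its ends. A {\sf vertical run} is a maximal string of consecutive north steps, and a {\sf valley} is the bottom point of any vertical run except the first.

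The {\sf position} of a north step is its $x$-coordinate. Listing the positions in weakly decreasing order gives a partition $\lambda(D)$, which determines the path $D$. We write $D\leq D'$ if $\lambda(D)_j\leq\lambda(D')_j$ for all $j$, and call this {\sf containment order}. Lexicographic order on the partitions is one of its linear extensions.

\subsection{Lasers and Shadows}
Each north step of $D$ fires a {\sf laser}. This is the segment of slope $1/s$ that leaves the bottom of the step heading northeast and stops when it next meets $D$. The {\sf shadow} of the step, or of its laser, is the projection of this segment to the $x$-axis. We write $S(D)$ for the set of shadows.

The first step fires the whole diagonal, and its shadow is the {\sf root} $R:=[0,b]$. Any other laser rises by less than $a$, so by coprimality it contains no second lattice point. As it runs below $D$, it must stop in the interior of an east step, at an integer height. Every shadow is therefore a window in the following sense.

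\begin{defn}
A {\sf window} is a real interval $I=[i,\,i+ks]\subseteq[0,b]$, where $i$ and $k\geq1$ are integers. Its {\sf weight} is $w(I):=k$. A {\sf nest} is a set of windows that includes $R$, and in which any two windows are disjoint or one contains the other.
\end{defn}

Weights lie between $1$ and $a$, and $i+ks=i'+k's$ forces $k\equiv k'\pmod a$. Hence
\begin{equation}
\label{eq:ends}
\text{distinct windows have distinct right endpoints.}
\end{equation}

\begin{lem}
\label{shadows}
Let $D$ be a Dyck path. Of the shadows of two north steps, the later one is either properly contained in the earlier one or lies strictly to its right. In particular, $S(D)$ is a nest with $a$ members. Each $I\in S(D)$ contains exactly $w(I)$ members of $S(D)$, counting itself.
\end{lem}

\begin{proof}
Let $\ell$ be a laser with shadow $I$. The part of $D$ joining the two ends of $\ell$ is an arch with $w(I)$ north steps, the first of which fires $\ell$. The others fire lasers parallel to $\ell$ and above it. These are trapped under the arch, so their shadows are properly contained in $I$. North steps that come after the arch have positions strictly to the right of $I$. This proves the first statement. It follows that a step before the arch cannot have its shadow inside $I$, so the shadows inside $I$ are those of the $w(I)$ steps of the arch.
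\end{proof}

\section{Rational Associahedra}
\label{Rational Associahedra}

\subsection{Simplicial Complexes}
Let $\Delta$ be a pure $d$-dimensional simplicial complex. An ordering $F_1,F_2,\dots$ of its facets is a {\sf shelling} if, for each $j>1$, the faces of $F_j$ that lie in earlier facets form a pure $(d-1)$-dimensional complex. A shellable complex is homotopy equivalent to a wedge of $d$-spheres, one for each facet whose whole boundary lies in earlier facets \cite[Theorem 4.1]{BW}.

Let $f_j$ be the number of $j$-dimensional faces, so that $f_{-1}=1$. We index the $h$-vector as in \cite{ARW}, by
\begin{equation}
\label{eq:h}
\sum_{j=-1}^{d}f_j\,(t-1)^{d-j}=\sum_{j=-1}^{d}h_j\,t^{d-j}.
\end{equation}
The reduced Euler characteristic is $\sum_{j=-1}^d(-1)^jf_j$.

\subsection{Construction}
Label the vertices of a convex $(b+1)$-gon by $0,1,\dots,b$ in order. To a laser with shadow $[i,r]\neq R$ we assign the chord from $i$ to $\lceil r\rceil$. Thus $\lceil r\rceil$ is the $x$-coordinate of the right end of the east step that the laser hits. Let $F(D)$ be the set of these chords, and let $V(D)\subseteq F(D)$ consist of the chords fired from valleys.

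\begin{defn}[\cite{ARW}]
The {\sf rational associahedron} $\Ass(a,b)$ is the simplicial complex whose facets are the sets $F(D)$, as $D$ ranges over all Dyck paths.
\end{defn}

Since $s>1$, the chord from $i$ to $\lceil i+ks\rceil$ determines $i$ and $k$. We may therefore identify chords with their windows, so that
\begin{equation*}
F(D)=S(D)-\{R\}.
\end{equation*}
By Lemma~\ref{shadows}, the complex is pure of dimension $a-2$. Distinct paths give distinct facets, because the left endpoints of the shadows are the positions of the north steps.

\subsection{Shellability}

\begin{thm}
\label{shellable}
Let $D_1,D_2,\dots$ be any linear extension of containment order on Dyck paths, such as lexicographic order. Then $F(D_1),F(D_2),\dots$ is a shelling of $\Ass(a,b)$, and $V(D_j)$ is the unique minimal face of $F(D_j)$ that lies in no earlier facet. This face has one vertex fewer than $D_j$ has vertical runs.\footnote{In the arXiv version of \cite{ARW}, Theorem 4.9 calls this number of vertices the dimension of the face.} In particular, $\Ass(a,b)$ is homotopy equivalent to a wedge of spheres.
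\end{thm}

The proof rests on one construction. Given a nest $T$, define integers $m_T(I)$ for $I\in T$, starting with the smallest windows, by
\begin{equation}
\label{eq:mult}
\sum_{J\in T,\ J\subseteq I}m_T(J)=w(I).
\end{equation}
Thus $m_T(I)$ is $w(I)$ minus the weights of the maximal members of $T$ properly contained in $I$. Those members are disjoint, so $m_T(I)\geq0$. Taking $I=R$ shows that the numbers $m_T(I)$ add up to $a$.

\begin{defn}
Let $D_T$ be the lattice path from $(0,0)$ to $(b,a)$ to which each $I\in T$ contributes $m_T(I)$ north steps at position $\min I$.
\end{defn}

Figure~\ref{fig:slide} shows an example with $(a,b)=(5,8)$ and $T=\{R,\,[2,\frac{18}{5}],\,[5,\frac{33}{5}]\}$. The values of $m_T$ are $3,1,1$, so $D_T=N^3E^2NE^3NE^3$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.62]
\draw[gray!35] (0,0) grid (8,5);
\draw[very thick] (0,0)--(0,2)--(2,2)--(2,4)--(5,4)--(5,5)--(8,5);
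\draw[red,thick] (0,0)--(8,5) (2,3)--(3.6,4) (5,4)--(6.6,5);
\draw[dashed] (0,1)--(1.6,2) (2,2)--(6.8,5);
\draw[red,thick] (2,-.5)--(3.6,-.5) (5,-.5)--(6.6,-.5) (0,-1.3)--(8,-1.3);
\draw[dashed] (0,-.5)--(1.6,-.5) (2,-.9)--(6.8,-.9);
\node at (.9,4.4) {$D$};
\begin{scope}[xshift=10.5cm]
\draw[gray!35] (0,0) grid (8,5);
\draw[very thick] (0,0)--(0,3)--(2,3)--(2,4)--(5,4)--(5,5)--(8,5);
\draw[red,thick] (0,0)--(8,5) (2,3)--(3.6,4) (5,4)--(6.6,5);
\draw[dashed] (0,2)--(1.6,3) (0,1)--(4.8,4);
\draw[red,thick] (2,-.5)--(3.6,-.5) (5,-.5)--(6.6,-.5) (0,-1.3)--(8,-1.3);
\draw[dashed] (0,-.5)--(1.6,-.5) (0,-.9)--(4.8,-.9);
\node at (.9,4.4) {$D_T$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A path $D$, a nest $T\subseteq S(D)$ in solid red, and the path $D_T$.}
\label{fig:slide}
\end{figure}

\begin{lem}
\label{realize}
For every nest $T$, the path $D_T$ is a Dyck path and $T\subseteq S(D_T)$.
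\end{lem}

\begin{proof}
Fix $I=[i,r]\in T$, and let $n(t)$ count the north steps of $D_T$ with position in $[t,r]$. We claim that
\begin{equation}
\label{eq:count}
n(i)\geq\frac{r-i}{s},\qquad\text{while}\qquad n(t)<\frac{r-t}{s}\quad\text{for all real } t\in(i,r).
\end{equation}
The first inequality is immediate from \eqref{eq:mult}. For the second, consider the members of $T$ whose left endpoints lie in $[t,r]$. They meet $I$ without containing it, so they lie inside $I$, and hence inside $[t,r)$ by \eqref{eq:ends}. The maximal ones are disjoint closed intervals, so their total length is less than $r-t$. By \eqref{eq:mult}, that total length is $s\cdot n(t)$.

Let $(r,h)$ be the point of $D_T$ on the line $x=r$, and let $L$ be the segment of slope $1/s$ from the lattice point $P=(i,\,h-w(I))$ to $(r,h)$. On the line $x=t$, the lowest point of $D_T$ has height $h-n(t)$, and $L$ has height $h-(r-t)/s$. So \eqref{eq:count} says that $D_T$ reaches the line $x=i$ at or below $P$, and runs strictly above $L$ for $i<x<r$. For $I=R$ the segment $L$ is the diagonal, so $D_T$ is a Dyck path. For any $I$, we conclude that $P$ is the bottom of a north step and that $L$ is its laser. Hence $I\in S(D_T)$.
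\end{proof}

\begin{lem}
\label{slide}
Let $D$ be a Dyck path and let $T\subseteq S(D)$ be a nest. Then $D_T\leq D$, with equality if and only if $V(D)\subseteq T$.
\end{lem}

\begin{proof}
For $J\in S(D)$, let $\bar J$ be the smallest member of $T$ containing $J$. For $I\in T$ we have $\bar J\subseteq I$ if and only if $J\subseteq I$, and by Lemma~\ref{shadows} this holds for exactly $w(I)$ shadows $J$. The numbers $\#\{J:\bar J=I\}$ therefore satisfy \eqref{eq:mult}, so they are the numbers $m_T(I)$. In other words, $D_T$ is obtained from $D$ by moving the north step with shadow $J$ from position $\min J$ to position $\min\bar J$, for every $J$.

No position increases, so $D_T\leq D$, with equality exactly when no step moves. No step moves if and only if every shadow lies in a member of $T$ with the same left endpoint. This says that $T$ contains the longest shadow of each vertical run. By Lemma~\ref{shadows}, the longest shadow of a run is that of its lowest step, and these shadows make up $V(D)\cup\{R\}$.
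\end{proof}

\begin{proof}[Proof of Theorem~\ref{shellable}]
Let $G\subseteq F(D_j)$ and put $T=G\cup\{R\}$. If $V(D_j)\not\subseteq G$, then $D_T<D_j$ by Lemma~\ref{slide} and $G\subseteq F(D_T)$ by Lemma~\ref{realize}, so $G$ lies in an earlier facet. If $V(D_j)\subseteq G$, then Lemma~\ref{slide} gives $D_j=D_T\leq D$ for every path $D$ with $G\subseteq F(D)$, so $G$ lies in no earlier facet.

Thus $V(D_j)$ is the unique minimal new face. The old faces of $F(D_j)$ are the subsets of the sets $F(D_j)-\{v\}$ with $v\in V(D_j)$. For $j>1$ these form a pure complex of dimension $a-3$, so the order is a shelling. Finally, there is one valley for each vertical run after the first.
\end{proof}

\subsection{The $f$- and $h$-vectors}
The {\sf rational Kirkman} and {\sf Narayana numbers} are
\begin{equation*}
\Kirk(a,b;i):=\frac1a\binom ai\binom{b+i-1}{i-1},\qquad
\Nar(a,b;i):=\frac1a\binom ai\binom{b-1}{i-1}.
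\end{equation*}
In \cite{ARW}, the Narayana formula comes from the Cycle Lemma \cite{DM}, and the Kirkman formula is deduced from it by a binomial identity. We get both from a single use of the cycle argument.

\begin{cor}
\label{f-and-h}
For $1\leq i\leq a$, the complex $\Ass(a,b)$ has $f_{i-2}=\Kirk(a,b;i)$ and $h_{i-2}=\Nar(a,b;i)$. It is homotopy equivalent to a wedge of $\Cat'(a,b):=\frac1b\binom ba$ spheres of dimension $a-2$, and its reduced Euler characteristic is $(-1)^a\Cat'(a,b)$.\footnote{The arXiv version of \cite{ARW} prints the sign as $(-1)^{a+1}$. For $\Ass(3,5)$ the value is $-1+6-7=-2$.}
\end{cor}

\begin{proof}
By Theorem~\ref{shellable}, each face $G$ satisfies $V(D)\subseteq G\subseteq F(D)$ for exactly one path $D$. Cut $D$ just before each north step whose shadow is in $G\cup\{R\}$. Since there is a cut at every valley, this is a bijection from faces with $i-1$ vertices to factorizations of Dyck paths of the form
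\begin{equation}
\label{eq:factor}
(N^{m_1}E^{e_1})\cdots(N^{m_i}E^{e_i}),\qquad m_j\geq1,\quad e_j\geq0.
\end{equation}
The faces belonging to $D$ contribute $t^{a-1-|V(D)|}$ in total to the left side of \eqref{eq:h}. So $h_{i-2}$ counts the Dyck paths with $i$ vertical runs, or equivalently the factorizations \eqref{eq:factor} with all $e_j\geq1$.

Now drop the Dyck condition, and require only $\sum m_j=a$ and $\sum e_j=b$. There are $\binom{a-1}{i-1}\binom{b+i-1}{i-1}$ such factorizations, and $\binom{a-1}{i-1}\binom{b-1}{i-1}$ of them have all $e_j\geq1$. The Dyck condition says that all the partial sums $\sigma_p=\sum_{j\leq p}(bm_j-ae_j)$ are nonnegative. We have $\sigma_i=\sigma_0=0$, and $\sigma_0,\dots,\sigma_{i-1}$ are distinct modulo $a$ by coprimality. Hence exactly one of the $i$ cyclic shifts of the factors is a Dyck path, namely the one that starts where $\sigma_p$ is least. Dividing both counts by $i$ and using $\frac1i\binom{a-1}{i-1}=\frac1a\binom ai$ gives the two formulas.

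The whole boundary of $F(D)$ lies in earlier facets exactly when $V(D)=F(D)$, that is, when $D$ has $a$ vertical runs. The number of spheres is therefore $\Nar(a,b;a)=\frac1b\binom ba$, and the Euler characteristic follows.
\end{proof}

\subsection{The Faces}
Lemmas~\ref{shadows} and \ref{realize} also describe $\Ass(a,b)$ without reference to paths. Since the resulting condition involves only pairs of vertices, it recovers the flagness theorem of Rhoades \cite[Proposition 3]{Rhoades}.

\begin{cor}
A set of windows other than $R$ is a face of $\Ass(a,b)$ if and only if any two of its members are disjoint or one contains the other. In particular, $\Ass(a,b)$ is flag. \qed
\end{cor}

For example, when $(a,b)=(3,5)$ the chords from $0$ to $4$ and from $2$ to $4$ do not cross in the hexagon. They nevertheless fail to form a face, because their windows $[0,\frac{10}{3}]$ and $[2,\frac{11}{3}]$ overlap and neither contains the other. Rounding the right endpoints to $4$ hides this overlap.

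\end{document}
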